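\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sym}[2]{[\,#1 \mid #2\,]}
\newcommand{\hil}[2]{\langle #1,\, #2 \rangle}
\newcommand{\size}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}

\title{Maximal Galois groups for the iterates of $x^d + c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Galois group of the iterates of $x^d + c$ over $\QQ(\mu_d)$ lies in an infinite wreath product of cyclic groups. We prove unconditionally that it has finite index when $d$ is an odd prime power, $c$ is an integer prime to $d$, and $x^d + c$ is irreducible, and that the index is $1$ for all but finitely many such $c$. The same holds for $d = 2$ and negative $c \equiv 1$ mod $4$. In every degree, the index is $1$ for a positive proportion of the integers $c$. The obstruction to a smaller group comes from power residue symbols between terms of the critical orbit.
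\end{abstract}

\section{Introduction}

Let $f = x^d + c$, where $d \geq 2$ and $c$ is an integer for which the critical point $0$ has an infinite orbit. Put $K_0 = \QQ(\mu_d)$, and let $K_n$ be the splitting field over $K_0$ of the $n$th iterate $f^n$. Each $K_n$ is obtained from $K_{n-1}$ by extracting $d^{n-1}$ radicals of degree $d$. Hence $G = \varprojlim \Gal(K_n/K_0)$ embeds in the infinite iterated wreath product $W$ of cyclic groups of order $d$, with index
\[
  [W : G] = \prod_{n \geq 1} \frac{d^{\,d^{n-1}}}{[K_n : K_{n-1}]}.
\]
We call the level $n$ \emph{maximal} if the $n$th factor is $1$. In 1988, Odoni \cite{Odoni} showed that every level is maximal when $c$ is replaced by an indeterminate. Hilbert's irreducibility theorem then supplies integers $c$ that work for any finite number of levels, but it gives no control of all levels at once.

Most of what is known concerns $d = 2$. In 1992, Stoll \cite{Stoll92} proved that $G = W$ when $c > 0$ and $c \equiv 1, 2$ mod $4$, and when $c < 0$, $4 \mid c$ and $-c$ is not a square. Li \cite{Li20, Li21} treated further parameters, and Stoll \cite{Stoll26} has recently simplified these results and extended them to rational $c$. Among the integers, they cover a set of density $1/2$: the positive $c \equiv 1, 2$ mod $4$, almost all of the negative $c \equiv 0, 3$ mod $4$, and some thin quadratic families.

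For $d > 2$, Hamblen, Jones and Madhu \cite{HJM} gave conditions under which infinitely many levels are maximal. Bush, Hindes and Looper \cite{BHL} proved finite index for the polynomials $(x - 1)^p + 2 - \zeta_p$ over $\QQ(\zeta_p)$, for which the base point $0$ is preperiodic. Bridy, Doyle, Ghioca, Hsia and Tucker \cite{BDGHT} proved finite index in prime power degree over function fields of characteristic $0$. For integers $c$, the $abc$ conjecture gives finite index whenever the iterates are irreducible over $K_0$, through the work of Gratton, Nguyen and Tucker \cite{GNT} on primitive prime divisors. To our knowledge, no integer $c$ was known unconditionally to give finite index for any $d > 2$. The expected answer is a special case of the finite index problem for arboreal Galois groups:

\begin{conj}[cf.\ \cite{Jones, Question}] \label{conj}
  Let $d \geq 2$ and $c \in \ZZ$. If $0$ has an infinite orbit under $x^d + c$, then $[W : G]$ is finite.
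\end{conj}

\section{Main theorem}

We prove Conjecture \ref{conj} for irreducible $f$ when $d$ is an odd prime power and $c$ is prime to $d$. (If $d$ is a power of the odd prime $p$, irreducibility means that $c$ is not a $p$th power.) Afterwards we treat a new congruence class for $d = 2$, and we show that $G = W$ occurs in every degree. We do not prove the conjecture in full. In particular, the method gives nothing when $d$ is a power of an odd prime dividing $c$.

\begin{thm} \label{thm:main}
Let $d$ be a power of an odd prime $p$. Let $c$ be an integer that is prime to $p$ and is not a $p$th power. Then $[W : G]$ is finite, and is bounded in terms of $d$ alone. Moreover, $G = W$ for all but finitely many such $c$.
\end{thm}

\begin{proof}
The plan is to show that the primitive part of $f^n(0)$ cannot be a $p$th power when $n$ is large. Up to and including Lemma \ref{lem:cyc}, we allow any $d$ and $c$ for which $0$ has an infinite orbit, since these steps will be used again.

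Put $t = c^{d-1}$ and $a_m = f^m(0)/c$, so that
\[
  a_0 = 0, \qquad a_1 = 1, \qquad a_{m+1} = 1 + t a_m^d.
\]
The $a_m$ are distinct integers. For $m \geq 1$ they are prime to $c$, and they are positive if $d$ is odd or $c > 0$. By induction,
\begin{equation} \label{eq:div}
  a_{m+j} \equiv a_j \pmod{a_m}, \qquad a_{mj} \equiv a_m \pmod{a_m^d} \qquad (m, j \geq 1).
\end{equation}
If a prime $q$ divides some $a_m$ with $m \geq 1$, call the least such index the \emph{rank} $\rho$ of $q$. Then $2 \leq \rho \leq q$, and $a_i \equiv a_j$ mod $q$ exactly when $i \equiv j$ mod $\rho$. Also $v_q(a_m) = v_q(a_\rho)$ for every positive multiple $m$ of $\rho$. It follows that
\[
  b_n = \prod_{e \mid n} a_e^{\mu(n/e)}
\]
is an integer, equal up to sign to the part of $a_n$ made of primes of rank $n$. The following criterion is standard (compare \cite{Stoll92, HJM}).

\begin{lem} \label{lem:Galois}
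  Suppose that $v_{q_0}(c)$ is prime to $d$ for some prime $q_0 \nmid d$.
  \begin{enumerate}
    \item[(a)] Level $1$ is maximal.
    \item[(b)] If $n > d$ and $\size{b_n}$ is not an $\ell$th power for any prime $\ell \mid d$, then level $n$ is maximal.
    \item[(c)] For fixed $d$ and $n \geq 2$ with $(d, n) \neq (2, 2)$, level $n$ is maximal for all but finitely many such $c$.
  \end{enumerate}
\end{lem}

\begin{proof}
We have $f^n \equiv x^{d^n}$ mod $c$, and the constant term of $f^n$ is $c a_n$. Since $q_0$ is unramified in $K_0$, the Newton polygon at a prime above $q_0$ shows that every $f^n$ is irreducible over $K_0$. This proves (a).

We claim that a level $n \geq 2$ is maximal provided that
\begin{equation} \label{eq:crit}
  \text{for each prime $\ell \mid d$, there is a prime $q \nmid d$ with $\ell \nmid v_q(b_n)$.}
\end{equation}
Such a $q$ divides none of $f(0), \ldots, f^{n-1}(0)$. Hence $f^{n-1}$ is separable mod $q$, and $q$ is unramified in $K_{n-1}$. As $\beta$ runs through the roots of $f^{n-1}$, we have $\prod (c - \beta) = c a_n$. So each prime of $K_{n-1}$ above $q$ divides exactly one factor $c - \beta$, and does so with multiplicity $v_q(b_n)$. By irreducibility, every $\beta$ arises in this way. If $\prod (\beta - c)^{e_\beta}$ is a $d$th power in $K_{n-1}$, we conclude that $d \mid e_\beta v_q(b_n)$ for all $\beta$ and all such $q$, and so $d \mid e_\beta$. The claim follows by Kummer theory. Part (b) follows too, since a prime dividing $d$ has rank at most $d$.

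For (c), view $f^n(0)$ as a monic polynomial in $c$. Its derivative is $1$ modulo any prime dividing $d$, so its roots are simple (an observation of Gleason). Thus $b_n = B_n(c)$, where the roots of $B_n$ are simple and are the parameters for which $0$ has exact period $n$. The degree of $B_n$ is $d - 1$ if $n = 2$, and is at least $d^{n-1} - \sum_{e \leq n/2} d^{e-1} \geq 3$ if $n \geq 3$. If \eqref{eq:crit} fails, then $B_n(c) = D y^\ell$ for an integer $y$ and one of finitely many pairs $(D, \ell)$ with $\ell \mid d$. Each of these curves has positive genus, and so has finitely many integral points by Siegel's theorem \cite{Siegel}.
\end{proof}

Now let $p$ be any prime dividing $d$, let $\zeta$ be a primitive $p$th root of unity, and put $\lambda = 1 - \zeta$. For nonzero $\alpha, \beta \in \ZZ[\zeta]$ with no common prime factor other than $\lambda$, define the power residue symbol additively by
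\[
  \sym{\alpha}{\beta} = \sum_{\mathfrak{q} \neq (\lambda)} v_{\mathfrak{q}}(\beta) \, \iota_{\mathfrak{q}}(\alpha) \in \FF_p,
  \qquad \alpha^{(N\mathfrak{q} - 1)/p} \equiv \zeta^{\iota_{\mathfrak{q}}(\alpha)} \pmod{\mathfrak{q}}.
\]
It turns products into sums in each argument, and it depends on $\alpha$ only mod $\beta$. If $\lambda \nmid \beta$, then $\sym{\zeta}{\beta} = (N\beta - 1)/p$, where $N\beta$ is the absolute norm. The reciprocity law \cite[Exercises 1 and 2]{CF} states that
\begin{equation} \label{eq:recip}
  \sym{\alpha}{\beta} - \sym{\beta}{\alpha} = \hil{\alpha}{\beta},
\end{equation}
where $\hil{\alpha}{\beta}$ is the sum of the Hilbert symbols at $\lambda$ and at the real places, suitably normalized. This pairing is bilinear, and it depends only on the classes of $\alpha$ and $\beta$ modulo $p$th powers in those completions. We call these their \emph{local classes}.

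For $i \neq j$, put
\[
  M(i, j) = a_i - \zeta a_j.
\]
Since $\zeta^d = 1$, this divides the nonzero integer $a_{i+1} - a_{j+1} = t(a_i^d - a_j^d)$. Consequently
\begin{equation} \label{eq:period}
  a_m \equiv a_{m'} \pmod{M(i, j)} \qquad \text{if $m, m' > \min(i, j)$ and $m \equiv m'$ mod $(i - j)$.}
\end{equation}
A prime dividing both $a_m$ and $M(i, j)$ lies over a rational prime whose rank divides both $m$ and $i - j$. So $a_m$ is prime to $M(i, j)$ whenever $\gcd(m, i - j) = 1$.

Fix $r \geq 1$ and abbreviate $M_j = M(j + r, j)$. For $n$ prime to $r$ and $j \geq 0$, set
\[
  E_n(j) = \sym{a_n}{M_j}, \qquad F_n(j) = \sym{M_j}{a_n} = E_n(j) - \hil{a_n}{M_j}.
\]
By \eqref{eq:div}, $F_n$ has period $n$. We evaluate these symbols by a Euclidean algorithm on the indices, a device used for Jacobi symbols by Terjanian \cite{Terjanian}.

\begin{lem} \label{lem:Euclid}
  Let $\gcd(n, r) = 1$ and $1 \leq j < n$. Define $m$ and $s$ by
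  \[
    j < m \leq j + r, \qquad m \equiv n \pmod r, \qquad s = j + r - m.
  \]
  Then
  \begin{equation} \label{eq:Euclid}
    E_n(j) = \sym{M(s, j)}{a_r} + \hil{a_r/a_m}{M(s, j)} + \hil{a_m}{M_j}.
  \end{equation}
\end{lem}

\begin{proof}
The integers $m$, $r$ and $j - s = m - r \neq 0$ are pairwise coprime, so all the symbols below are defined. By \eqref{eq:period}, we have $a_n \equiv a_m$ mod $M_j$. By \eqref{eq:div}, we have $M_j \equiv M(s, j)$ mod $a_m$. Since $m > j$ and $r > s$, \eqref{eq:period} also gives $a_m \equiv a_r$ mod $M(s, j)$. Alternating these congruences with \eqref{eq:recip}, we get
\begin{align*}
  E_n(j) = \sym{a_m}{M_j}
  &= \sym{M(s, j)}{a_m} + \hil{a_m}{M_j} \\
  &= \sym{a_r}{M(s, j)} - \hil{a_m}{M(s, j)} + \hil{a_m}{M_j}.
\end{align*}
One more application of \eqref{eq:recip} finishes the proof.
\end{proof}

Formula \eqref{eq:Euclid} will show that $F_n$ has a short period on most of $\ZZ/n\ZZ$. If $b_n$ were a $p$th power, this periodicity would have to persist everywhere:

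\begin{lem} \label{lem:cyc}
  Let $\gcd(n, r) = 1$, $T \geq 1$ and $T + r \leq \varphi(n)$. Suppose that $\size{b_n}$ is a $p$th power and that $F_n(j + T) = F_n(j)$ for $r \leq j < n - T$. Then $F_n(j + T) = F_n(j)$ for all $j \geq 0$.
\end{lem}

\begin{proof}
We have $\sum_{e \mid n} \mu(n/e) F_e(j) = \sym{M_j}{b_n} = 0$. So the function $H(j) = F_n(j + T) - F_n(j)$ on $\ZZ/n\ZZ$ is a sum of functions whose periods are proper divisors $e$ of $n$. Consider
\[
  P(X) = \sum_{i=0}^{n-1} H(i - T) X^i \in \FF_p[X].
\]
A summand of period $e$ contributes a multiple of $(X^n - 1)/(X^e - 1)$. Hence the cyclotomic polynomial $\Phi_n$ divides $P$. On the other hand, the coefficient of $X^i$ vanishes for $i \geq T + r$ by hypothesis, so $\deg P < \varphi(n)$. Therefore $P = 0$.
\end{proof}

We come to the main step. Its hypothesis on $d$ holds for every power of $p$.

\begin{lem} \label{lem:odd}
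  For each odd prime $p$, there is an $n_0(p)$ with the following property. If $p \mid d$, $d \equiv 1$ mod $(p - 1)$, $p \nmid c$ and $n \geq n_0(p)$, then $b_n$ is not a $p$th power.
\end{lem}

\begin{proof}
Here $t \equiv 1$ mod $p$, and $x^d \equiv x^p$ mod $p^2$ for all integers $x$. So $a_m \equiv m$ mod $p$, and for $m \geq 1$ the residue of $a_m$ mod $p^2$ depends only on $m$ mod $p$. There are no real places, and a unit congruent to $1$ mod $p^2$ is a $p$th power in $\QQ_p(\zeta)$. It follows that the local class of $a_m$ depends only on $m$ mod $p$. (For $p \mid m$, use $a_m/a_p \equiv 1$ mod $p^2$, which follows from \eqref{eq:div}.) Similarly, if $i \not\equiv j$ mod $p$, then $M(i, j)$ is a unit at $\lambda$, and its local class does not change when a positive index is increased by a multiple of $p$.

First we choose $r$. The residue $h(m) = a_m^p - a_m$ mod $p^2$, for $m \geq 1$, depends only on $m$ mod $p$. It is not constant. Otherwise it would equal $h(1) = 0$, so that $a_{m+1} \equiv 1 + t a_m$ mod $p^2$ for all $m \geq 0$, and
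\[
  0 \equiv a_p^p \equiv a_p \equiv 1 + t + \cdots + t^{p-1} \equiv p \pmod{p^2}.
\]
So there is a nonzero class of $r$ mod $p$ on which $h(n + r) \neq h(n)$. If $n$ is large in terms of $p$, this class contains more than $\log_2 n$ primes up to $\varphi(n)/(p + 1)$, by the prime number theorem for progressions. Let $r$ be one of them that does not divide $n$, and put $T = pr$. The norm of $M_n$ is $(a_{n+r}^p - a_n^p)/(a_{n+r} - a_n)$, which is not $1$ mod $p^2$ because $h(n + r) \neq h(n)$. Thus
\begin{equation} \label{eq:jump}
  \sym{\zeta}{M_n} \neq 0.
\end{equation}

Next we claim that for every $n'$ prime to $r$,
\begin{equation} \label{eq:stretch}
  E_{n'}(j + T) = E_{n'}(j) \qquad (r \leq j < n' - T).
\end{equation}
In \eqref{eq:Euclid}, replacing $j$ by $j + T$ replaces $m$ by $m + T$ and fixes $s$. The first term is unchanged because $r \mid T$, and the third because $p \mid T$. If $j \not\equiv s$ mod $p$, the second term is also unchanged because $p \mid T$. If $j \equiv s$ mod $p$, then $m \equiv r$ mod $p$, so $a_r/a_m$ has trivial local class, and the second term is zero both before and after. This proves \eqref{eq:stretch}.

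Suppose now that $b_n$ is a $p$th power. The function $E_n(j) - F_n(j) = \hil{a_n}{M_j}$ has period $p$ for $j \geq 1$. So \eqref{eq:stretch} and Lemma \ref{lem:cyc} give $E_n(j + T) = E_n(j)$ for all $j \geq 1$. Take $j = n - T$, which is at least $r$. Using next \eqref{eq:period}, and then \eqref{eq:stretch} with $n' = n + r$, we obtain
\[
  E_n(n) = E_n(n - T) = E_{n+r}(n - T) = E_{n+r}(n).
\]
But $a_{n+r} \equiv \zeta a_n$ mod $M_n$, so $E_{n+r}(n) - E_n(n) = \sym{\zeta}{M_n}$. This contradicts \eqref{eq:jump}.
\end{proof}

Finally, let $d$ and $c$ be as in the theorem. Some prime $q_0 \neq p$ has $p \nmid v_{q_0}(c)$, so Lemma \ref{lem:Galois} applies. By Lemma \ref{lem:odd}, every level $n > \max(d, n_0(p))$ is maximal, and this bounds $[W : G]$ in terms of $d$. By Lemma \ref{lem:Galois}(a) and (c), the remaining levels are maximal for all but finitely many $c$.
\end{proof}

For the two remaining results we also need Stoll's original argument \cite{Stoll92}, with $-1$ replaced by an $\ell$th root of unity.

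\begin{lem} \label{lem:Stoll}
  Let $\ell \mid d$ be prime. Let $n \geq 2$, write $n = kR$ where $R$ is the product of the primes dividing $n$, and let $r \mid k$. Put
  \[
    u = a_{k+r}/a_r, \qquad v = a_k/a_r, \qquad N = (u^\ell - v^\ell)/(u - v).
  \]
  If $N > 0$ and the part of $N$ prime to $\ell$ is not $1$ mod $\ell^2$, then $b_n$ is not an $\ell$th power.
\end{lem}

\begin{proof}
Choose a prime $q \neq \ell$ dividing $N$ with $q \not\equiv 1$ mod $\ell^2$. The integers $u$ and $v$ are coprime and congruent to $1$ mod $a_r$, so $q \nmid u v a_r$. Then $z = u/v$ has order $\ell$ mod $q$, and so it is not an $\ell$th power mod $q$. As in \eqref{eq:period}, we have $a_{ke} \equiv a_{k+r} \equiv z a_k$ mod $q$ for all $e \geq 2$. Therefore $b_n = \prod_{e \mid R} a_{ke}^{\mu(R/e)} \equiv z^{\pm 1}$ mod $q$.
\end{proof}

For example, take $f = x^3 + 2$. Then $a_m \equiv 1, 5, 6$ mod $9$ according as $m \equiv 1, 2, 0$ mod $3$. For $k \equiv 1, 2, 0$ mod $3$, the respective choices $r = 1, k, 1$ give $N \equiv 4, 7, 7$ mod $9$. So no $b_n$ with $n \geq 2$ is a cube. The only one divisible by $3$ is $b_3 = 3 \cdot 167$. Thus \eqref{eq:crit} always holds, and $G = W$ for $x^3 + 2$.

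In degree $2$, the real place enters the reciprocity law. The next result raises the density of integers known to give $G = W$ from $1/2$ to $5/8$.

\begin{thm} \label{thm:quad}
Let $d = 2$, $c < 0$ and $c \equiv 1$ mod $4$. Then $[W : G]$ is bounded by an absolute constant, and $G = W$ for all but finitely many such $c$.
\end{thm}

\begin{proof}
Here $a_m \leq -2$ for $m \geq 2$. We have $a_m \equiv 5$ mod $8$ for odd $m \geq 3$, and $a_m \equiv 1 + c$ mod $8$ for even $m \geq 2$. More precisely, $a_m \equiv 1 + 9c$ mod $16$ for even $m \geq 4$. So the local class of $a_m$, for $m \geq 3$, depends only on the parity of $m$.

Since $-c \equiv 3$ mod $4$ is positive, some odd prime divides $c$ to an odd power, and Lemma \ref{lem:Galois} applies. The numbers $-c$ and $c^2 + c$ are independent modulo squares, because the latter is $2$ mod $4$. So level $2$ is maximal, by the criterion in \cite[\textsection 1]{Stoll92}. It remains to show that $\size{b_n}$ is not a square once $n$ exceeds an absolute constant.

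Let $n > 1$ be odd, and write $n = kR$ as in Lemma \ref{lem:Stoll}. If $k = 1$, then $b_n < 0$ and $b_n \equiv 5$ mod $8$, so $\size{b_n} \equiv 3$ mod $8$. If $k > 1$, then $b_n > 0$, and the lemma applies with $r = k$, since $N = 1 + a_{2k}/a_k$ is positive and congruent to $3$ mod $4$.

Let $n$ be even and large. Choose a prime $r \leq \varphi(n)/3$ that does not divide $n(n - 1)(n - 2)$, and put $T = 2r$. With $p = 2$, Lemma \ref{lem:Euclid} reads
\begin{equation} \label{eq:quad}
  F_n(j) = \sym{a_s + a_j}{a_r} + \hil{a_r/a_m}{a_s + a_j} + \hil{a_m/a_n}{a_{j+r} + a_j}.
\end{equation}
If $j \geq 2$ and $i \not\equiv j$ mod $2$, then $a_i + a_j$ is odd and negative, and its residue mod $8$ does not change when an index greater than $1$ is increased by an even number. So the proof of \eqref{eq:stretch} shows that $F_n(j + T) = F_n(j)$ for $r \leq j < n - T$. By Lemma \ref{lem:cyc}, it is now enough to prove that $F_n(1 + T) \neq F_n(1)$.

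For $j = 1$, our choice of $r$ gives $3 \leq m \leq r - 1$ and $s \geq 2$, with $s \equiv m$ mod $2$. In passing to $j = 1 + T$, the first term of \eqref{eq:quad} and the local class of $a_m$ do not change, while $a_j$ changes from $1$ to $5$ mod $8$. So $a_{j+r} + a_j$, which is odd and negative both times, is multiplied by the local class of $5$. If $m$ is even, the same is true of $a_s + a_j$. If $m$ is odd, the second term vanishes both times. Since $\hil{x}{5} = v_2(x)$ mod $2$, the difference $F_n(1 + T) - F_n(1)$ equals
\[
  v_2(a_m/a_n) \quad \text{if $m$ is odd}, \qquad v_2(a_r/a_m) + v_2(a_m/a_n) \quad \text{if $m$ is even}.
\]
Both of these are odd.
\end{proof}

Combining Lemmas \ref{lem:odd} and \ref{lem:Stoll}, we can specialize Odoni's generic polynomial at all levels simultaneously, whatever the degree:

\begin{thm} \label{thm:all}
For every $d \geq 2$, there is an arithmetic progression of positive integers $c$ on which $G = W$.
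\end{thm}

\begin{proof}
The case $d = 2$ is Stoll's theorem, so let $d \geq 3$ and $c > 0$. For each prime $\ell \mid d$, we find a class of $c$ mod $\ell^2$ on which $b_n$ is not an $\ell$th power once $n$ is large in terms of $d$. This suffices: impose these congruences, require $v_{q_0}(c) = 1$ for one prime $q_0 \nmid d$, and apply Lemma \ref{lem:Galois}, discarding an initial segment of the progression.

If $d$ is even, take $c \equiv \ell - 1$ mod $\ell^2$. Then $a_1, a_2, \ldots$ alternate between $1$ and $-\ell$ mod $\ell^2$. Lemma \ref{lem:Stoll} applies with $r = 1$, since $N \equiv 1 - \ell$ mod $\ell^2$. If $d$ is odd and $d \equiv 1$ mod $(\ell - 1)$, take any $c$ prime to $\ell$ and use Lemma \ref{lem:odd}.

In the remaining case, $d$ is odd and $d \not\equiv 1$ mod $(\ell - 1)$, so $\ell \geq 5$. We first choose $c \not\equiv 0$ mod $\ell$ so that the orbit of $0$ in $\FF_\ell$ has fewer than $\ell$ elements. If $x \mapsto x^d$ does not permute $\FF_\ell$, then any such $c$ will do, as the orbit has at most $2 + (\ell - 1)/3$ elements. If it does, pick $\alpha \in \FF_\ell$ with $\alpha^d \neq \alpha$ and take $c \equiv \alpha - \alpha^d$. Then $\alpha \neq 0$ is fixed by the permutation $f$, so it lies outside the orbit of $0$.

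Now replace $c$ by $c(1 + \ell y)$, where $y \in \FF_\ell$. Modulo $\ell^2$, this multiplies $t$ by $1 - \ell y$ and leaves each $a_m^d$ unchanged. So it adds $-\ell y(a_m - 1)$ to $a_m$ for every $m \geq 1$. Consider Lemma \ref{lem:Stoll} with $r = 1$, so that $u = a_{k+1}$ and $v = a_k$.
\begin{itemize}
  \item If $u \not\equiv v$ mod $\ell$, the hypothesis fails exactly when $(u^\ell - u) - (v^\ell - v) \equiv 0$ mod $\ell^2$. The left side changes by $\ell y(u - v)$.
  \item If $u \equiv v$ mod $\ell$, then $v \equiv 1 + t v^d$ mod $\ell$, so $v \not\equiv 0, 1$ mod $\ell$. The part of $N$ prime to $\ell$ is
  \[
    N/\ell \equiv v^{\ell-1} + \tfrac{\ell - 1}{2} \, v^{\ell-2}(u - v) \pmod{\ell^2},
  \]
  which changes by $\ell y (v - 1) v^{\ell-2}$.
\end{itemize}
In each case the hypothesis fails for exactly one $y$, and this $y$ depends only on $a_{k-1}$ mod $\ell$. Fewer than $\ell$ residues $a_{k-1}$ occur, so some $y$ works for every $k$.
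\end{proof}

\end{document}
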